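\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\su}{\subseteq}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\title{A Single-Exponential Erd\H{o}s--Szekeres Theorem\\ for Three-Dimensional Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for an absolute constant $C$, every three-dimensional array of distinct real numbers with side length $2^{n^C}$ contains a monotone subarray of size $n\times n\times n$, and even a lexicographic one. The best previous bounds for these two problems of Fishburn and Graham were doubly and triply exponential, respectively. Random arrays show that a single exponential is necessary.

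Both bounds come from a density theorem. In an array of side length $(\ell/\delta)^{n^C}$, every set containing a $\delta$-fraction of the cells contains a monotone subarray with two sides of length $n$ and one side of length $\ell$.
\end{abstract}

\section{Introduction}

The theorem of Erd\H{o}s and Szekeres~\cite{ES} says that any sequence of $(n-1)^2+1$ distinct real numbers has a monotone subsequence of length $n$. This bound is polynomial, which is rare in Ramsey theory, and it is natural to ask how much of this efficiency survives when many sequences must be made monotone at once. Given $k$ sequences of length $N$, one can guarantee only about $N^{1/2^k}$ positions on which all of them are monotone (see \cite{DGR} and \cite[Theorem 2.1]{SZ}). Building on this fact, Sauermann and Zakharov~\cite{SZ} showed that the sharp bound in the corresponding theorem for ordered $r$-uniform hypergraph matchings has order $N^{1/(2^r-1)}$. In both results the exponent decays exponentially with the number of orders to be controlled.

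This paper is about a multi-dimensional version of the problem, due to Fishburn and Graham~\cite{FG}, in which one has some freedom in choosing the sequences. The central question is whether this freedom is enough to avoid the exponential loss.

A \emph{$d$-dimensional array} is an injective function $A\colon V_1\times\dots\times V_d\to\mathbb{R}$, where $V_1,\dots,V_d$ are finite sets of integers. The points of the domain are called \emph{cells}. A \emph{box} is a product of subsets of $V_1,\dots,V_d$, and a \emph{line in direction $i$} is obtained by fixing all coordinates except the $i$-th. A box is \emph{monotone} if, for each $i$, the entries increase along all of its lines in direction $i$, or decrease along all of them. The list of these $d$ choices is the \emph{sign pattern} of the box. A box is \emph{lexicographic} if, after permuting the directions and reversing some of them, its entries are ordered in the same way as its cells are ordered lexicographically. Lexicographic boxes are monotone, but the converse fails. For example, both arrays
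\[
\begin{pmatrix}1&2&3\\4&5&6\\7&8&9\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&2&4\\3&5&7\\6&8&9\end{pmatrix}
\]
are monotone, and only the first is lexicographic. Let $M_d(n)$ be the least $N$ such that every array on $[N]^d$ contains a monotone box with all sides of length $n$. Define $L_d(n)$ in the same way for lexicographic boxes.

Fishburn and Graham~\cite{FG} proved that these numbers are finite, with enormous bounds. Buci\'c, Sudakov and Tran~\cite{BST} obtained towers of bounded height in every dimension, and in particular showed that
\[
M_3(n)\le 2^{2^{(2+o(1))n^2}}\qquad\text{and}\qquad L_3(n)\le 2^{2^{2^{(2+o(1))n}}}.
\]
The first bound is of the size suggested by the loss described above, since a box of side $n$ has $n^2$ lines in each direction. Gir\~ao, Kronenberg and Scott~\cite{GKS} proved that $M_d(n)$ is at most doubly exponential for every $d$ (see also Mubayi~\cite{Mub}). They drew attention to the remaining gap, as the known lower bounds are only singly exponential. For $d=2$, \c{C}i\c{c}eksiz, Jin, R\"aty and Tomon~\cite{CJRT} showed that the truth is singly exponential, by proving $M_2(n)\le 2^{O(n^4\log^2 n)}$ and $L_2(n)\le 2^{O(n^8\log^2 n)}$. To our knowledge, no such bound was known for any $d\ge3$.

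We show that both functions are singly exponential in dimension three.

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ such that for every $n\ge 2$ we have
\[M_3(n)\le L_3(n)\le 2^{n^C}.\]
\end{theorem}

This is best possible up to the value of $C$, by the random construction of~\cite{FG}. Indeed, in a uniformly random ordering of $[N]^3$, the expected number of monotone boxes of side $n$ is at most $2\binom Nn^3(n!)^{-n^2}$. This is less than $1$ when $N\le (n!)^{n/3}$, so $M_3(n)\ge 2^{\Omega(n^2\log n)}$. The product structure matters in Theorem~\ref{thm-main}. For orderings of the three-element subsets of $[N]$, Reiher, R\"odl, Sales, Sames and Schacht~\cite{RRSSS} proved that a canonically ordered $n$-set is guaranteed only when $N$ is triply exponential.

Theorem~\ref{thm-main} is a consequence of the following density theorem, in which one side of the box may be far longer than the other two.

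\begin{theorem}\label{thm-density}
There is an absolute constant $C$ with the following property. Let $n,\ell\ge2$ be integers, let $0<\delta\le1$, and let $N\ge(\ell/\delta)^{n^C}$. Then for every array on $[N]^3$, every set $E\su[N]^3$ with $|E|\ge\delta N^3$ contains a monotone box of size $\ell\times n\times n$, $n\times\ell\times n$ or $n\times n\times\ell$.
\end{theorem}

The case $\ell=n$ and $\delta=1$ is the bound on $M_3(n)$. Since the dependence on $\ell$ is polynomial, we can also take $\ell$ exponentially large and still obtain a singly exponential bound. One exponentially long side turns out to be enough to find a lexicographic box, and this gives the bound on $L_3(n)$.

We have not tried to optimize $C$, and the value given by the proof is very large. The problem remains open for $d\ge4$. The obstacle lies in Proposition~\ref{prop-main}, where we pass to a large subfamily of a family of parallel lines. In higher dimensions this subfamily would have to be a product set.

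Section~\ref{sect-prelim} collects some auxiliary results. Theorem~\ref{thm-density} is proved in Section~\ref{sect-density}, and Theorem~\ref{thm-main} is deduced from it in Section~\ref{sect-lex}.

\section{Preliminaries}\label{sect-prelim}

The \emph{density} of a subset $S$ of a finite set $T$ is $|S|/|T|$. If $T$ is a product, then by averaging we can fix the values of any chosen coordinates so that the corresponding section of $S$ has at least the density of $S$. We call this \emph{fixing} those coordinates.

We will also use the following double count. Suppose that $|U|\ge R\ge k$ and that every $R$-element subset of $U$ contains a member of some family of $k$-element sets. Then the number of members of the family contained in $U$ is at least
\begin{equation}\label{eq-count}
\binom{|U|}{k}\Big/\binom Rk\ge\left(\frac{|U|}{R}\right)^k.
\end{equation}
Combined with the Erd\H{o}s--Szekeres theorem, this gives many monotone sequences in any dense set of cells.

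\begin{lemma}\label{lem-lines}
Let $Q\ge4$ be an integer and let $0<\alpha\le1/2$. Let $A$ be an array on $V_1\times V_2\times V_3$ with $\alpha|V_2|\ge2Q^2$, and let $E$ be a set of cells of density at least $\alpha$. Then there is a set $\GG\su V_1\times V_2^Q\times V_3$ of density at least $\alpha^{2Q^2}$ with the following properties. For each $(x,y_1,\dots,y_Q,z)\in\GG$ we have $y_1<\dots<y_Q$ and $(x,y_j,z)\in E$ for all $j$. Moreover, the sequences $A(x,y_1,z),\dots,A(x,y_Q,z)$ arising from $\GG$ are all increasing or all decreasing.
\end{lemma}

\begin{proof}
At least an $(\alpha/2)$-fraction of the lines in direction $2$ contain at least $\alpha|V_2|/2\ge Q^2$ cells of $E$. By the Erd\H{o}s--Szekeres theorem and \eqref{eq-count}, each such line contains at least $(\alpha|V_2|/(2Q^2))^Q$ monotone sequences of $Q$ cells of $E$. Keep the increasing ones or the decreasing ones, whichever are more numerous. As $2Q^2\le2^{Q+1}$, the resulting density is at least
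\[\frac\alpha4\left(\frac{\alpha}{2Q^2}\right)^Q\ge\alpha^{3+Q(Q+2)}\ge\alpha^{2Q^2}.\qedhere\]
\end{proof}

The next lemma says that the exponential loss for several linear orders disappears if only a polynomial fraction of the orders have to be monotone. This phenomenon was discovered by \c{C}i\c{c}eksiz, Jin, R\"aty and Tomon~\cite{CJRT} and is the key to their theorem. We need a version in which the number of surviving orders can be much larger than $n$, so we include a proof. A set of integers is called \emph{increasing} in a linear order if that order agrees on it with the usual order, and \emph{decreasing} if it agrees with the reverse order.

\begin{lemma}\label{lem-orders}
Let $p\ge n\ge2$ be integers, and put $Q=2n^2p$ and $R=2^{Q^4}$. Let $\prec_1,\dots,\prec_Q$ be linear orders on a finite set $U$ of at least $R$ integers. Then there is a set $J\su[Q]$ of size $p$, and a family of at least $2^{-Q-1}(|U|/R)^n$ subsets of $U$ of size $n$, such that these subsets are all increasing in every $\prec_j$ with $j\in J$, or all decreasing in every $\prec_j$ with $j\in J$.
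\end{lemma}

\begin{proof}
Call two sets \emph{separated} in a linear order if one of them lies entirely below the other. Any $t$ disjoint sets of size $ts$ have pairwise separated subsets of size $s$. To see this, take the set whose $s$-th smallest element comes first and keep its $s$ smallest elements. Then delete the $s$ smallest elements of every other set, and use induction on $t$.

A \emph{$j$-cube} is an injective map $u\colon\{0,1\}^j\to U$ together with signs $\sigma(q,i)\in\{1,-1\}$, for $q\in[Q]$ and $i\in[j]$, satisfying the following condition. If $a,b\in\{0,1\}^j$ first differ in position $i$ and $a_i=0$, then $u(a)\prec_q u(b)$ holds exactly when $\sigma(q,i)=1$.

Put $h=\lceil2\log_2n\rceil$ and $t=2^{Qh}$. We claim that for $0\le j\le h$, every subset of $U$ of size $t^{(Q+1)j}$ contains a $j$-cube. This is clear for $j=0$. For $j\ge1$, split the subset into $t$ equal parts and apply the first paragraph once for each of the $Q$ orders. This gives $t$ sets of size $t^{(Q+1)(j-1)}$ which are pairwise separated in every order. Each of them contains a $(j-1)$-cube. There are only $2^{Q(j-1)}<t$ possible collections of signs, so two of these cubes have the same signs. Together they form a $j$-cube, which proves the claim.

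Since $h^2\le4n^2\le Q$, we have $t^{(Q+1)h}\le R$. Hence every $R$-element subset of $U$ contains an $h$-cube. As $2^h\le2n^2$, some $p$ indices $q$ have the same vector $(\sigma(q,1),\dots,\sigma(q,h))$, and the corresponding $p$ orders coincide on the cube. As $2^h\ge n^2$, the Erd\H{o}s--Szekeres theorem gives $n$ elements of the cube that are increasing in all of these orders or decreasing in all of them. By \eqref{eq-count}, at least $(|U|/R)^n$ subsets of size $n$ arise in this way. There are at most $2^{Q+1}$ choices for the $p$ orders and the direction, and we take the most common one.
\end{proof}

Together, the two lemmas give a counting version of the two-dimensional theorem of~\cite{CJRT}. We state it for the slices of a three-dimensional array.

\begin{lemma}\label{lem-2d}
Let $n\ge2$ be an integer and let $0<\alpha\le1/2$. Let $A$ be an array on $V_1\times V_2\times V_3$ with $|V_2|,|V_3|\ge\alpha^{-n^{20}}$, and let $E$ be a set of cells of density at least $\alpha$. Then there is a subset of $V_1\times V_2^n\times V_3^n$ of density at least $\alpha^{n^{20}}$, consisting of tuples $(x,y_1,\dots,y_n,z_1,\dots,z_n)$ with $y_1<\dots<y_n$ and $z_1<\dots<z_n$, such that the boxes $\{x\}\times\{y_1,\dots,y_n\}\times\{z_1,\dots,z_n\}$ all lie in $E$ and are monotone with the same sign pattern.
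\end{lemma}

\begin{proof}
Put $Q=2n^3$, $R=2^{Q^4}$ and $\beta=\alpha^{2Q^2}$. Note that $Q\ge8n$ and $Q^5\le n^{20}$. Let $\GG$ be given by Lemma~\ref{lem-lines}. For at least a $(\beta/2)$-fraction of the tuples $(x,y_1,\dots,y_Q)$, the set $U$ of all $z$ with $(x,y_1,\dots,y_Q,z)\in\GG$ has size at least $\beta|V_3|/2\ge R$. For each such tuple, apply Lemma~\ref{lem-orders} with $p=n$ to the $Q$ orders on $U$ given by the values $A(x,y_j,\cdot)$. Keep only the tuples giving the most common set $J$ and direction, and then fix the coordinates $y_j$ with $j\notin J$. The resulting set has the required properties, and its density is at least
\[\frac\beta2\cdot2^{-2Q-2}\left(\frac\beta{2R}\right)^n\ge\alpha^{2Q^2+2Q+3+n(2Q^2+1+Q^4)}\ge\alpha^{Q^5}.\qedhere\]
\end{proof}

Finally, we need to describe sets of vectors without long chains. A \emph{chain of length $L$} in $[K]^m$ is a sequence of $L$ vectors that is strictly increasing in every coordinate. Part (a) below is a standard peeling argument. Part (b) is in the spirit of the Sauer--Shelah lemma for large alphabets~\cite{KM}.

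\begin{lemma}\label{lem-chains}
Let $K$, $L$ and $m$ be positive integers.
\begin{itemize}
\item[(a)] Suppose that $W\su[K]^m$ contains no chain of length $L$. Then $W$ can be partitioned into possibly empty sets $W_1,\dots,W_{mL}$ such that no two vectors of $W_t$ differ only in coordinate $i(t)$. Here $i(t)$ is the element of $[m]$ congruent to $t$ modulo $m$.
\item[(b)] Let $p\ge m-1$, and suppose that no projection of $W\su[K]^p$ to $m$ coordinates contains a chain of length $L$. Then $|W|\le K^{m-1}(mL)^{p-m+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), put $W^0=W$. For $t=1,\dots,mL$, let $W_t$ consist of those $w\in W^{t-1}$ for which no vector of $W^{t-1}$ is obtained from $w$ by increasing coordinate $i(t)$, and put $W^t=W^{t-1}\setminus W_t$. Each $W_t$ has the stated property, so it remains to show that $W^{mL}$ is empty. Suppose that $w^{mL}\in W^{mL}$. For $t=mL,\dots,1$ in turn, we can find $w^{t-1}\in W^{t-1}$ obtained from $w^t$ by increasing coordinate $i(t)$. Then $w^{mL},w^{m(L-1)},\dots,w^0$ is a chain of length $L+1$, a contradiction.

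For (b), use induction on $p$, the case $p=m-1$ being trivial. If $p\ge m$, apply (a) to the projection of $W$ to the first $m$ coordinates. This splits $W$ into $mL$ parts, and on each part the deletion of some coordinate is injective. The induction hypothesis applies to the image of each part.
\end{proof}

\section{Proof of the density theorem}\label{sect-density}

Throughout this section, $n,\ell\ge2$ are integers and $A$ is an array on $[N]^3$. A \emph{long box} is a monotone box with one side of length $\ell$ and two sides of length $n$.

We will study $A$ at a limited resolution $K\le N$, to be chosen later. List the cells in increasing order of their entries, and cut the list into $K$ intervals of size at most $2N^3/K$. These intervals are called \emph{classes}, and $\phi(c)\in[K]$ denotes the number of the class containing the cell $c$. Thus $\phi(c)<\phi(c')$ implies $A(c)<A(c')$. We say that $\phi$ is \emph{determined on $E$} by certain functions of the cell if any two cells of $E$ on which those functions agree lie in the same class. Every statement in this section also holds with the three directions permuted.

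The absence of long boxes will be used only through the following lemma.

\begin{lemma}\label{lem-nochain}
Suppose that $E\su[N]^3$ contains no long box. Let $X,Y,Z\su[N]$ with $|Y|=|Z|=n$, and suppose that the boxes $\{x\}\times Y\times Z$ for $x\in X$ lie in $E$ and are monotone with the same sign pattern. Then the vectors $(\phi(x,y,z))_{y\in Y,z\in Z}$ for $x\in X$ contain no chain of length $\ell^2$.
\end{lemma}

\begin{proof}
Suppose that $x_1,\dots,x_{\ell^2}$ give such a chain. Then $A(x_i,y,z)$ increases with $i$ for every $(y,z)\in Y\times Z$. By the Erd\H{o}s--Szekeres theorem, the sequence $x_1,\dots,x_{\ell^2}$ has a monotone subsequence of length $\ell$. Together with $Y$ and $Z$, it spans a long box in $E$.
\end{proof}

The plan is to show that if $E$ contains no long box, then after passing to subsets of $E$, the class of a cell depends on less and less information. In the end it will depend on the first coordinate alone, and a long box will then be easy to find. In the first step we show that the third coordinate influences the class only through two functions with small range, each of which ignores one of the other coordinates. Note that the loss in density does not depend on $K$.

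\begin{lemma}\label{lem-codes}
Let $0<\alpha\le1/\ell$ and $N\ge\alpha^{-n^{20}}$. Suppose that $E\su[N]^3$ has density at least $\alpha$ and contains no long box. Then there are a set $E_1\su E$ of density at least $\alpha^{n^{21}}$ and functions $f,g\colon[N]^2\to[K^{n^2}]$ such that $\phi(x,y,z)$ is determined on $E_1$ by $x$, $y$, $f(x,z)$ and $g(y,z)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-2d} to the slices on which the third coordinate is constant. We get a set $\GG$ of density at least $\alpha^{n^{20}}$, consisting of tuples $(x_1,\dots,x_n,y_1,\dots,y_n,z)$ which span monotone boxes in $E$ with a common sign pattern.

For given $x_1,\dots,x_n,y_1,\dots,y_n$, consider the vectors $(\phi(x_i,y_j,z))_{i,j\in[n]}$ for all $z$ that complete the tuple to an element of $\GG$. By Lemma~\ref{lem-nochain} they contain no chain of length $\ell^2$, so Lemma~\ref{lem-chains}(a) splits them into $n^2\ell^2$ numbered parts. Let $\GG'\su\GG$ consist of the tuples whose part has the most common number. Its density is at least $\alpha^{n^{20}}/(n\ell)^2\ge\alpha^{n^{21}}$. There is then a position $(a,b)\in[n]^2$ such that on $\GG'$, the class $\phi(x_a,y_b,z)$ is a function of $x_1,\dots,x_n,y_1,\dots,y_n$ and the other $n^2-1$ classes $\phi(x_i,y_j,z)$.

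Now fix all $x_i$ with $i\ne a$ and all $y_j$ with $j\ne b$. The remaining triples $(x_a,y_b,z)$ form a set $E_1\su E$ of density at least $\alpha^{n^{21}}$. Let $f(x,z)$ encode the classes $\phi(x,y_j,z)$ for $j\ne b$. Let $g(y,z)$ encode the classes $\phi(x_i,y,z)$ for $i\ne a$ and the classes $\phi(x_i,y_j,z)$ for $i\ne a$ and $j\ne b$. Each of these functions takes at most $K^{n^2}$ values, and they have the required property.
\end{proof}

The next lemma is a counting form of the chain rule for entropy. If the classes of $p$ cells on a line take few joint values, then one of these classes can be predicted from the preceding ones.

\begin{lemma}\label{lem-predict}
Let $p\ge1$, $\Lambda\ge1$ and $0<\beta\le1$. Let $\GG\su[N]\times[N]^p\times[N]$ have density at least $\beta$, and suppose that $(x,y_j,z)\in E$ for all $(x,y_1,\dots,y_p,z)\in\GG$ and all $j$. Suppose also that for every $(y_1,\dots,y_p,z)$, the elements $x$ with $(x,y_1,\dots,y_p,z)\in\GG$ give at most $\Lambda$ different vectors $(\phi(x,y_j,z))_{j\in[p]}$. Then there are $y_1,\dots,y_r\in[N]$ with $0\le r<p$, and a set $E'\su E$ of density at least $\frac\beta{2p}\big(\frac\beta{2\Lambda}\big)^{1/p}$, such that:
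\begin{itemize}
\item[(i)] $(x,y_i,z)\in E$ for all $(x,y,z)\in E'$ and all $i\in[r]$;
\item[(ii)] $\phi(x,y,z)$ is determined on $E'$ by $y$, $z$ and $\phi(x,y_1,z),\dots,\phi(x,y_r,z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\theta=(\beta/(2\Lambda))^{1/p}$. For a tuple $(x,y_1,\dots,y_p,z)\in\GG$ and $0\le j\le p$, let $N_j$ be the number of $x'\in[N]$ with $\phi(x',y_i,z)=\phi(x,y_i,z)$ for all $i\le j$. In particular $N_0=N$.

For each $(y_1,\dots,y_p,z)$, at most $\Lambda\theta^pN=\beta N/2$ elements $x$ give a tuple of $\GG$ with $N_p<\theta^pN$. Every other tuple of $\GG$ satisfies $N_j\ge\theta N_{j-1}$ for some $j\in[p]$. So there is one index $j$ for which this inequality holds on a subset of $\GG$ of density at least $\beta/(2p)$.

Given $y_1,\dots,y_j$, $z$ and the classes $\phi(x,y_i,z)$ for $i<j$, at most $1/\theta$ values of $\phi(x,y_j,z)$ lead to $N_j\ge\theta N_{j-1}$. List these values in increasing order, and keep only the tuples for which $\phi(x,y_j,z)$ has the most common position in its list. The remaining set has density at least $\beta\theta/(2p)$. On it, $\phi(x,y_j,z)$ is a function of $y_1,\dots,y_j$, $z$ and the classes $\phi(x,y_i,z)$ for $i<j$. Finally, fix all $y_i$ with $i\ne j$, put $r=j-1$, and let $E'$ be the set of remaining triples $(x,y_j,z)$.
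\end{proof}

We now come to the main step. Lemma~\ref{lem-codes} allows two functions with small range. The following proposition needs only one, at the price of a small power of $K$ in the density.

\begin{proposition}\label{prop-main}
Let $p\ge n$ be an integer, let $0<\alpha\le1/\ell$, and let $N\ge(K/\alpha)^{p^{41}}$. Suppose that $E\su[N]^3$ has density at least $\alpha$ and contains no long box. Then there are $y_1,\dots,y_r\in[N]$ with $0\le r<p$, and a set $E'\su E$ of density at least $K^{-2n^3/p}\alpha^{p^{41}}$, such that:
\begin{itemize}
\item[(i)] $(x,y_i,z)\in E$ for all $(x,y,z)\in E'$ and all $i\in[r]$;
\item[(ii)] $\phi(x,y,z)$ is determined on $E'$ by $y$, $z$ and $\phi(x,y_1,z),\dots,\phi(x,y_r,z)$.
\end{itemize}
\end{proposition}

Here is the idea of the proof. Take $p$ cells $(x,y_j,z)$ on a line. We extend them to a monotone box of size $1\times p\times n$ by choosing a set $Z$ of $n$ new third coordinates on which $f$ and $g$ take the same values as at $z$. All cells of this box with second coordinate $y_j$ then lie in the class $\phi(x,y_j,z)$. For a fixed $Z$, Lemmas~\ref{lem-nochain} and~\ref{lem-chains}(b) show that the vector of these $p$ classes takes few values as $x$ varies.

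The difficulty is that $Z$ depends on $x$. However, the $p$ conditions coming from $g$ do not involve $x$, and $f$ imposes only one condition on each element of $Z$. So, up to factors independent of $K$, about $K^{n^3}$ choices of $Z$ suffice for a typical $x$, however large $p$ is. Lemma~\ref{lem-predict} then takes a $p$-th root of this number.

\begin{proof}[Proof of Proposition~\ref{prop-main}]
Let $E_1$, $f$ and $g$ be given by Lemma~\ref{lem-codes}, and put
\[\gamma=\alpha^{n^{21}},\qquad M=K^{n^2},\qquad Q=2n^2p,\qquad R=2^{Q^4},\qquad\beta_0=\gamma^{2Q^2}.\]
Since $8n\le Q\le p^4$, we have $\gamma^{Q^5}\ge\alpha^{p^{41}}$ and $N\ge M^{Q+1}\gamma^{-Q^5}$. Apply Lemma~\ref{lem-lines} to $E_1$. We obtain a set $\GG_0$ of density at least $\beta_0$, whose elements we write as $(x,\yy,z)$ with $\yy=(y_1,\dots,y_Q)$. For $(x,\yy,z)\in\GG_0$, define
\begin{align*}
U(\yy,z)&=\{z'\in[N]: g(y_j,z')=g(y_j,z)\text{ for all }j\in[Q]\},\\
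U(x,\yy,z)&=\{z'\in U(\yy,z): f(x,z')=f(x,z)\text{ and }(x,\yy,z')\in\GG_0\}.
\end{align*}
The first of these sets does not depend on $x$. By the choice of $f$ and $g$,
\begin{equation}\label{eq-clone}
\phi(x,y_j,z')=\phi(x,y_j,z)\qquad\text{for all }j\in[Q]\text{ and all }z'\in U(x,\yy,z).
\end{equation}

Call $(x,\yy,z)\in\GG_0$ \emph{typical} if
\[|U(\yy,z)|\ge\frac{\beta_0N}{4M^Q}\qquad\text{and}\qquad|U(x,\yy,z)|\ge\frac{\beta_0|U(\yy,z)|}{4M}.\]
For given $x$ and $\yy$, there are at most $M^Q$ different sets $U(\yy,z)$, they are pairwise disjoint, and each contains at most $M$ different sets $U(x,\yy,z)$. Hence each of the two inequalities fails for at most $\beta_0N/4$ values of $z$. It follows that the typical tuples have density at least $\beta_0/2$.

For a typical tuple we have $|U(x,\yy,z)|\ge\beta_0^2N/(16M^{Q+1})\ge R$. So we can apply Lemma~\ref{lem-orders} to the $Q$ orders on $U(x,\yy,z)$ given by the values $A(x,y_j,\cdot)$. Let $\GG_1$ consist of the typical tuples giving the most common set $J\su[Q]$ and direction. Then $|J|=p$, and $\GG_1$ has density at least $2^{-Q-2}\beta_0$. Say that an $n$-element set $Z$ \emph{serves} $(x,\yy,z)\in\GG_1$ if $Z\su U(x,\yy,z)$ and $A(x,y_j,\cdot)$ is monotone on $Z$, in the chosen direction, for every $j\in J$. Each tuple of $\GG_1$ is served by at least $\eta|U(\yy,z)|^n$ sets, where
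\[\eta=2^{-Q-1}\left(\frac{\beta_0}{4MR}\right)^n\ge K^{-n^3}\gamma^{Q+1+n(2Q^2+2+Q^4)}\ge K^{-n^3}\gamma^{Q^5/2}.\]

For each $(\yy,z)$, choose $\lceil1/\eta\rceil$ elements of $U(\yy,z)^n$ independently and uniformly at random. For each $x$ with $(x,\yy,z)\in\GG_1$, the probability that one of them lists a set serving $(x,\yy,z)$ is at least $1-1/e>1/2$. Hence there is a set $\GG_2\su\GG_1$ of density at least
\[\beta=2^{-Q-3}\beta_0\ge\gamma^{3Q^2}\]
with the following property. For each $(\yy,z)$ there is a family of at most $2/\eta$ sets $Z$ such that every tuple $(x,\yy,z)\in\GG_2$ is served by one of them.

Consider one pair $(\yy,z)$ and one set $Z$, and let $X$ be the set of all $x$ such that $Z$ serves $(x,\yy,z)$. For any $I\su J$ of size $n$, the boxes $\{x\}\times\{y_j:j\in I\}\times Z$ with $x\in X$ lie in $E$ and are monotone with the same sign pattern. Indeed, the second direction is controlled by the definition of $\GG_0$, and the third by the definition of serving. By Lemma~\ref{lem-nochain} and \eqref{eq-clone}, the vectors $(\phi(x,y_j,z))_{j\in I}$ with $x\in X$ contain no chain of length $\ell^2$. Lemma~\ref{lem-chains}(b) now shows that there are at most $K^n(n\ell^2)^p$ different vectors $(\phi(x,y_j,z))_{j\in J}$ with $x\in X$. Summing over $Z$, we find that for each $(\yy,z)$, the tuples $(x,\yy,z)\in\GG_2$ give at most
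\[\Lambda=\frac2\eta\cdot K^n(n\ell^2)^p\]
different vectors $(\phi(x,y_j,z))_{j\in J}$.

Fix the coordinates $y_j$ with $j\notin J$ in $\GG_2$, and apply Lemma~\ref{lem-predict} to the resulting set. This gives $y_1,\dots,y_r$ and $E'$ satisfying (i) and (ii), and it remains to estimate the density. Since $(n\ell^2)^p\le\gamma^{-p(n+2)}\le\gamma^{-Q}$, we have
\[\frac\beta{2\Lambda}\ge K^{-n^3-n}\gamma^{3Q^2+2+Q^5/2+Q}\ge K^{-2n^3}\gamma^{Q^5}.\]
Also $\beta/(2p)\ge\gamma^{3Q^2+p}\ge\gamma^{Q^5/2}$. As $p\ge2$, the density of $E'$ is therefore at least
\[K^{-2n^3/p}\gamma^{Q^5}\ge K^{-2n^3/p}\alpha^{p^{41}}.\qedhere\]
\end{proof}

To prove Theorem~\ref{thm-density}, we first find a direction along which the class varies a great deal. We then apply Proposition~\ref{prop-main} twice for each of the other two directions, to make the class constant along them.

\begin{proof}[Proof of Theorem~\ref{thm-density}]
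Put $p_4=n^{29}$ and $p_{i-1}=p_i^{43}$ for $i=4,3,2,1$, and let $\eps_i=4n^3/p_i$ for $0\le i\le 4$. Take $K=\lceil(\ell/\delta)^{p_0}\rceil$. Since $p_0$ is a fixed power of $n$, we can choose $C$ so that the assumption on $N$ gives $N\ge K^{p_0}$. Note that
\[\eps_0\le\dots\le\eps_4\le\frac1{16n^{20}}\qquad\text{and}\qquad K^{-\eps_0}\le(\delta/\ell)^{32}\le\min\{\delta/6,1/\ell\}.\]
Suppose for a contradiction that $E$ contains no long box.

Call a cell \emph{light in direction $i$} if at most $K^{-1/4}N$ cells on its line in direction $i$ belong to its class. Consider a class with $s\le2N^3/K$ cells, and let $H$ be the set of its cells that are not light in any direction. Each of the three projections of $H$ to a coordinate plane has size at most $sK^{1/4}/N$. The Loomis--Whitney inequality~\cite{LW} states that $|H|^2$ is at most the product of the sizes of these projections. Therefore
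\[|H|\le\left(sK^{1/4}/N\right)^{3/2}\le\sqrt2\,K^{-1/8}s\le\delta s/2.\]
Summing over the classes, we see that at least $\delta N^3/2$ cells of $E$ are light in some direction. After permuting the directions, we obtain a set $E_0\su E$ of density at least $\delta/6\ge K^{-\eps_0}$ whose cells are all light in direction $1$.

We now construct sets $E_0\supseteq E_1\supseteq\dots\supseteq E_4$ such that $E_i$ has density at least $K^{-\eps_i}$. To obtain $E_i$, apply Proposition~\ref{prop-main} to $E_{i-1}$ with $p=p_i$ and $\alpha=K^{-\eps_{i-1}}$, permuting the directions as described below. The condition on $N$ holds because $(K/\alpha)^{p_i^{41}}\le K^{2p_1^{41}}\le K^{p_0}$. The new set has the required density because
\[\frac{2n^3}{p_i}+\eps_{i-1}p_i^{41}=\frac{2n^3}{p_i}+\frac{4n^3}{p_i^2}\le\eps_i.\]

In the first application, we arrange that $\phi(x,y,z)$ is determined on $E_1$ by $x$, $z$ and the classes $\phi(x_i,y,z)$, for a list of fewer than $p_1$ elements $x_i$. In the second, we arrange that $\phi(x,y,z)$ is determined on $E_2$ by $x$, $z$ and the classes $\phi(x,y,z_j)$, for a list of fewer than $p_2$ elements $z_j$. By (i), we have $(x,y,z_j)\in E_1$ whenever $(x,y,z)\in E_2$. So each $\phi(x,y,z_j)$ is in turn determined by $x$ and the classes $\phi(x_i,y,z_j)$. Hence $\phi(x,y,z)$ is determined on $E_2$ by $x$, $z$ and
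\[h(y)=\big(\phi(x_i,y,z_j)\big)_{i,j}.\]
The function $h$ depends only on $y$ and takes at most $K^{p_1p_2}$ values. The third and fourth applications are the same, with the second and third directions exchanged. They give a function $h'$ with at most $K^{p_3p_4}\le K^{p_1p_2}$ values such that $\phi(x,y,z)$ is determined on $E_4$ by $x$, $y$ and $h'(z)$.

Partition the second factor of $[N]^3$ according to the value of $h$, and the third according to the value of $h'$. Call a part \emph{small} if it has fewer than $K^{-\eps_4-p_1p_2}N/4$ elements. The cells whose second or third coordinate lies in a small part have density at most $K^{-\eps_4}/2$. So there are parts $V_2$ and $V_3$, neither of them small, such that $E_4$ occupies at least a fraction $K^{-\eps_4}/2\ge K^{-2\eps_4}$ of $[N]\times V_2\times V_3$. Note that $|V_2|,|V_3|\ge K^{-p_1p_2-2}N\ge K$.

Apply Lemma~\ref{lem-2d} to this box with $\alpha=K^{-2\eps_4}$, for which $\alpha^{n^{20}}\ge K^{-1/8}$, and fix all coordinates except the first. We obtain $n$-element sets $Y\su V_2$ and $Z\su V_3$ and a set $X\su[N]$ with $|X|\ge K^{-1/8}N$, such that the boxes $\{x\}\times Y\times Z$ with $x\in X$ lie in $E_4$ and are monotone with the same sign pattern.

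Since $h$ is constant on $Y$ and $h'$ is constant on $Z$, each box $\{x\}\times Y\times Z$ lies in a single class. Since its cells are light in direction $1$, each class occurs for at most $K^{-1/4}N$ elements $x\in X$. So at least $K^{1/8}\ge\ell^2$ different classes occur. This gives a chain of length $\ell^2$, contradicting Lemma~\ref{lem-nochain}.
\end{proof}

\section{Lexicographic boxes}\label{sect-lex}

It remains to pass from monotone boxes to lexicographic ones. In two dimensions, Fishburn and Graham~\cite{FG} proved that every monotone square array of side $2m^2-5m+4$ contains a lexicographic $m\times m$ box (see also \cite[Section 3]{BST}). In three dimensions, Buci\'c, Sudakov and Tran~\cite{BST} showed that a monotone array whose sides are all exponential in $n$ contains a lexicographic box of side $n$. The following lemma shows that only one side needs to be exponential. Its proof adapts the colouring argument used in those papers for two dimensions.

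\begin{lemma}\label{lem-lex}
Let $n\ge2$, and put $k=n^2$, $m=k(n+1)$ and $a=2m^2$. Then every monotone array of size $a\times a\times2^{3a}$ contains a lexicographic box of size $n\times n\times n$.
\end{lemma}

\begin{proof}
After reversing some directions, we may assume that the array $A$ is increasing in every direction. Each slice with constant third coordinate contains a lexicographic $m\times m$ box. There are at most $2^{2a+1}$ choices for the position of this box and its dominant direction, so one choice occurs in at least $2^{a-1}$ slices.

Put $r=kn$, $r'=n^22^k$ and $s=r'n$. Then $rs+1=n^62^{n^2}+1\le2^{a-1}$. After restricting, relabelling and possibly exchanging the first two directions, we may therefore assume that $A$ is defined on $[m]\times[m]\times\{0,\dots,rs\}$ and that
\begin{equation}\label{eq-dominate}
A(x,y,z)<A(x',y',z)\qquad\text{whenever }x<x'.
\end{equation}

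We first compare the third direction with the first. Let $x_i=(i-1)(n+1)+1$ for $i\in[k]$. Call a pair $(i,t)\in[k-1]\times[r]$ \emph{red} if
\[A(x_i+n,m,(t-1)s)<A(x_i+1,1,ts).\]
Suppose that for some $i$ there are $n$ red pairs $(i,t_1),\dots,(i,t_n)$. In the box
\[\{x_i+1,\dots,x_i+n\}\times[n]\times\{(t_1-1)s,\dots,(t_n-1)s\},\]
a larger third coordinate then always gives a larger entry. By \eqref{eq-dominate}, this box is lexicographic.

Otherwise there are fewer than $r$ red pairs, so some $t$ belongs to none of them. For this $t$ and every $i\in[k-1]$, two uses of \eqref{eq-dominate} give
\[A(x_i,m,ts)<A(x_i+1,1,ts)<A(x_i+n,m,(t-1)s)<A(x_{i+1},1,(t-1)s).\]
Translate the interval from $(t-1)s$ to $ts$ so that it becomes $\{0,\dots,s\}$. Then in the box $\{x_1,\dots,x_k\}\times[m]\times\{0,\dots,s\}$, a larger first coordinate always gives a larger entry.

It remains to compare the second and third directions inside this box. Let $y_j=(j-1)n+1$ for $j\in[n]$. Call a triple $(i,j,u)\in[k]\times[n-1]\times[r']$ \emph{red} if
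\[A(x_i,y_{j+1},(u-1)n)<A(x_i,y_j,un).\]
Suppose that for some $u$ there is a set $I\su[k]$ of size $n$ such that no triple $(i,j,u)$ with $i\in I$ is red. Then the box
\[\{x_i:i\in I\}\times\{y_1,\dots,y_n\}\times\{(u-1)n+1,\dots,un\}\]
is lexicographic, with the directions in the order $1,2,3$.

Otherwise, for every $u$, at least $k-n+1>(n-1)^2$ indices $i$ belong to some red triple $(i,j,u)$. So for every $u$ there are an index $j\in[n-1]$ and a set $I\su[k]$ of size $n$ such that $(i,j,u)$ is red for all $i\in I$. There are fewer than $n2^k$ choices for $(j,I)$, so one of them works for $n$ values $u_1,\dots,u_n$. The box
\[\{x_i:i\in I\}\times\{y_j,\dots,y_j+n-1\}\times\{(u_1-1)n,\dots,(u_n-1)n\}\]
is then lexicographic, with the directions in the order $1,3,2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $a=O(n^6)$ be as in Lemma~\ref{lem-lex}, and let $C_0$ be the constant from Theorem~\ref{thm-density}. Apply Theorem~\ref{thm-density} with $a$ in place of $n$, with $\ell=2^{3a}$ and with $\delta=1$. If $N\ge2^{3a^{C_0+1}}$, then every array on $[N]^3$ contains a monotone box which, up to permuting the directions, has size $a\times a\times2^{3a}$. By Lemma~\ref{lem-lex}, it contains a lexicographic box of side $n$. Hence $L_3(n)\le2^{n^C}$ for a suitable absolute constant $C$. Finally, $M_3(n)\le L_3(n)$ because lexicographic boxes are monotone.
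\end{proof}

\end{document}
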